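# Quickest visibility queries in linear space: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ be a closed polygonal domain with $n$ vertices, bounded by $h$ disjoint simple cycles, so that it has $h-1$ holes. Fix $s\in P$, and let $d(x)$ be the length of a shortest path in $P$ from $s$ to $x$. A *quickest visibility query* gives a point $q\in P$ and asks for a point minimizing $d$ over
$$\mathrm{Vis}(q)=\{x: \text{the segment } qx \text{ lies in } P\}.$$

**Previous results.** For simple polygons, Khosravi and Ghodsi [10] obtained query time $O(\log n)$. Knauer and Rote [12] made the space linear, and Arkin et al. [1] also achieved linear preprocessing time. For domains with holes, the bounds are as follows, where $K$ is the size of $\mathrm{Vis}(q)$.

| | Space | Preprocessing | Query |
|---|---|---|---|
| Arkin et al. [1] | $O(n^7)$ | $O(n^8\log n)$ | $O(\log n)$ |
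| Arkin et al. [1] | $O(n^22^{\alpha(n)}\log n)$ | $O(n^22^{\alpha(n)}\log n)$ | $O(K\log^2 n)$ |
| Wang [15] | $O(n\log h+h^2)$ | $O(n\log h+h^2\log h)$ | $O(h\log h\log n)$ |
| This paper | $O(n)$ | $O(n+h\log h)$ | $O(h\log n)$ |

The last two rows take the shortest path map of $s$ as given. That map can be computed in $O(n+h\log h)$ time [3, 16]. I know of no earlier improvement or simplification of Wang's theorem.

**What is new.** We give a short proof of Wang's theorem that also improves all three bounds.

> **Theorem.** Given the shortest path map of $s$, one can build in $O(n+h\log h)$ time a data structure of size $O(n)$ that answers every quickest visibility query in $O(h\log n)$ time.

The algorithms are deterministic, run on the real RAM, and do not assume general position. As in [15], a query returns the optimal point and its distance. The path itself can then be read from the map in time linear in its number of edges.

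**The idea.** We cut $P$ into $O(h)$ simple polygons, called *rooms*. Each has at most three doors and $O(1)$ *marks*, and every point $x$ of a room can be reached from a mark without $d$ exceeding $d(x)$. The rays from $q$ that enter a room split into $O(1)$ *beams* that enclose no mark. A path from a mark to an inner ray of a beam must cross an outer one, so only the two outermost visible rays of each beam matter. A standard rotational sweep finds these $O(h)$ rays.

This replaces the pruning by bundles, the path–segment intersection and region range structures, the ocean, bays and canals, and the visibility complex used in [15]. No result of [15] is used.

**Credit for ideas.** Cutting along shortest paths to obtain cells with $O(1)$ roots is Wang's idea [15], although our construction differs. Lemma 2 is the corridor construction of [9]. Adding spokes to a shortest path map is standard; see [2]. The first case of Lemma 3 is the observation behind the simple-polygon algorithms [1, 10, 12].

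## 2. Standard tools

**The shortest path map** [8, 13] is a subdivision of $P$ of size $O(n)$. Each region has an *apex* $a$, which is $s$ or a vertex of $P$. The region is star-shaped from $a$, and $d(x)=d(a)+|ax|$ on it. An edge not on $\partial P$ is of one of two kinds.

- An *extension segment* lies on a ray from the apex of each adjacent region.
- A *bisector arc* meets each ray from either apex at most once. Its points are reached by shortest paths from two different directions.

Every vertex of the map other than $s$ lies on $\partial P$ or on a bisector arc.

**Simple polygons.** Let $Q$ be a simple polygon with $m$ vertices and geodesic distance $d_Q$, and fix $v\in Q$. Each structure below takes $O(m)$ time and space to build and answers queries in $O(\log m)$ time.

- **(T1)** $Q$ can be triangulated in $O(m)$ time [4].
- **(T2)** Shortest paths in $Q$ are unique, and $d_Q(v,\cdot)$ is convex along every segment in $Q$ [14].
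- **(T3)** One can find a minimizer and the minimum of $d_Q(v,\cdot)$ on a query segment in $Q$ [1, 5].
- **(T4)** One can locate a query point $p$ in $Q$ and find the first edge $pu$ of the shortest path from $p$ to $v$ [6, 11]. The same preprocessing divides $\partial Q$ into $O(m)$ intervals on which $u$ is constant.
- **(T5)** One can find where a query ray first leaves $Q$ [7]. We let rays pass boundary points that they only graze, which amounts to moving the edges outward by a symbolic infinitesimal.

As is customary, we also apply (T1)–(T3) to a bounded face of a connected plane straight-line graph. If its boundary visits a point twice, the two visits count as different points.

## 3. Rooms

**Proposition 1.** *In $O(n+h\log h)$ time and $O(n)$ space, $P$ can be partitioned into $O(h)$ simple polygons, the* rooms, *of total size $O(n)$. Each room $R$ has at most three edges not on $\partial P$, its* doors. *It also has $O(1)$ distinguished points, its* marks, *which include the endpoints of its doors. Moreover:*

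- **(A)** *Every $x\in R$ is joined to a mark of $R$ by a path in $R$ on which $d\le d(x)$.*
- **(B)** *We can minimize $d$ over any query segment in $R$ in $O(\log n)$ time.*

The proof uses the following lemma twice.

**Lemma 2.** *Consider a connected multigraph with $N$ nodes and at most $N+k$ edges, $k\ge0$, in which $m\ge1$ nodes are* special. *In linear time we can select $O(k+m)$ edges whose removal leaves a forest, each tree of which is*

- *a* corridor: *it has no special node and carries exactly two ends of selected edges; or*
- *a* junction: *apart from one node, its* centre, *no node is special or incident to a selected edge.*

*Proof.* Repeatedly delete non-special nodes of degree 1. In the graph that remains, call a node a centre if it is special or has degree at least 3. All other nodes have degree 2, so the sum of $\deg-2$ over the centres is at most $2k$. Special centres contribute at least $-2$ each, and the others at least $1$. Hence there are $O(k+m)$ centres, of total degree $O(k+m)$.

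Select the remaining edges at the centres. Removing them leaves isolated centres and paths. Now reattach the deleted nodes. ∎

*Proof of Proposition 1.* Call a segment $ab\subseteq P$ *tight*, with *tail* $a$, if $d(b)=d(a)+|ab|$. Subsegments of tight segments are tight.

**Step 1: tiles.** In each region of the map, join the apex to all vertices of the region. These *spokes* are tight and cover the extension segments. They cut the region into sectors, each bounded by two spokes and either a bisector arc or a segment of $\partial P$.

Erase the bisector arcs. This leaves a plane straight-line graph $G$ of size $O(n)$. Its faces in $P$, the *tiles*, are triangles (one sector) and quadrilaterals (two sectors). All faces of $G$ on the sphere are discs, so $G$ is connected.

A *hub* is a vertex of $G$ outside $\partial P\cup\{s\}$. Shortest paths reach a hub from two directions. No spoke can therefore continue past it, since otherwise some shortest path would bend at an interior point of $P$. Thus hubs occur only as far ends of spokes. Each edge has at most one hub, and each tile at most two. At each hub, choose one incident edge as its *stem*.

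Let $H$ have a node for each tile, and a dual edge for each edge of $G$ that is neither a stem nor on $\partial P$. The stems end at distinct hubs, so they do not disconnect the interior of $P$. Hence $H$ is connected.

With $N$ tiles, Euler's formula reads $|V(G)|-|E(G)|+N=2-h$. Vertices on $\partial P$ cancel edges on $\partial P$, and hubs cancel stems. Only $s$ can be left over, so $H$ has at most $N+h-1$ edges.

**Step 2: cells.** Apply Lemma 2 to $H$, with one arbitrary special node. Erase from $G$ the edges dual to the unselected edges of $H$. Then erase every hub of degree 1, together with its stem.

The unselected edges form a forest in the dual, so $G$ stays connected. Its faces in $P$, the *cells*, correspond to the trees of that forest. Call its edges not on $\partial P$ doors. A door is either a selected edge or a stem, and on the boundary of a cell each stem meets a selected edge at its hub. So there are $O(h)$ doors and $O(h)$ cells.

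The doors of each cell $C$ are covered by $O(1)$ tight segments contained in $C$:

- For a corridor, take its two selected edges and the stems next to them.
- For a junction, take the spokes bounding its central tile and the stems on $\partial C$. These stems belong to the at most two hubs of that tile.

The *roots* of $C$ are the tails of these segments, together with $s$ if $s$ lies in $C$ but on no door. Then
$$d(x)=\min_{r\text{ a root of }C}\bigl(d(r)+d_C(r,x)\bigr)\qquad\text{for all }x\in C.\tag{1}$$
The inequality $\le$ is clear. For the converse, follow a shortest path backwards from $x$ until it reaches $s$ or a point $z$ on a door. In the second case, $z$ lies on a tight segment in $C$ whose tail $r$ is a root, and $d(z)=d(r)+|rz|$. In both cases some shortest path to $x$ passes through a root and then stays in $C$.

Build (T3) for every root of every cell. By (1), this gives (B) for all segments within a cell.

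**Step 3: rooms.** Triangulate the cells. Call a triangle special if one of its edges is a door. For each of the $h$ boundary cycles, also make special one triangle with an edge on that cycle. Apply Lemma 2 to the dual tree of each cell, and let the selected diagonals be further doors. The resulting $O(h)$ pieces are the rooms. A corridor has two doors, and the doors of a junction are edges of one triangle.

The rooms are simple polygons. Indeed, a room could touch itself only at endpoints of its doors. In a junction, these are distinct corners of one triangle. A corridor is bounded by two doors and two edge-disjoint chains, each a point or an arc of $\partial P$. Neither chain is a whole boundary cycle, because a corridor has no special triangle. If the chains met, one would end where the other begins, and the door between them would have length zero.

**Step 4: marks.** For a room $R$ in a cell $C$, mark

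- the endpoints of the doors of $R$;
- the roots of $C$ that lie in $R$;
- for each root $r$ of $C$ and each door $e$ of $R$, a point $m(r,e)$ minimizing $d_C(r,\cdot)$ on $e$.

To prove (A), let $r$ attain the minimum in (1). Then $d\le d(x)$ along the shortest path in $C$ from $r$ to $x$. If this path lies in $R$, we are done. Otherwise its final part in $R$ begins at a point $z$ of a door $e$. Precede that part by the segment from $m(r,e)$ to $z$. By (T2), on this segment
$$d\le d(r)+d_C(r,\cdot)\le d(r)+d_C(r,z)\le d(x).$$

Everything takes $O(n)$ time, except for the $O(h)$ calls to (T3) in Step 4. These cost $O(h\log n)$, which is $O(n+h\log h)$ because $h\log(n/h)\le n$. ∎

To complete the data structure, build (T5) for every room and (T4) for every mark. This takes $O(n)$ time and space. From now on, only the statement of Proposition 1 is needed.

## 4. Beams

Fix the query point $q$. All rays start at $q$ and are named by their directions. An *entrance* of a room $R$ is one of the following.

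- A door of $R$ such that $q$ lies strictly on the outer side of its line. Its *range* is the set of directions from $q$ to the door.
- The point $q$ itself, if $q\in R$. Its *range* is the closed set of directions that point from $q$ into $R$.

For $\theta$ in the range of an entrance, the *chord* $c(\theta)$ is the maximal segment of ray $\theta$ that starts on the entrance and stays in $R$. This definition ignores any obstacles between $q$ and the entrance.

**Lemma 3.** *For each entrance and each mark $v$ of $R$, we can find in $O(\log n)$ time a direction $\varphi$, the* pivot, *with the following property. If $[\alpha,\beta]$ lies in the range, $\alpha<\theta<\beta$, and $\varphi\notin(\alpha,\beta)$, then every path in $R$ from $v$ to $c(\theta)$ meets $c(\alpha)\cup c(\beta)$.*

*Proof.* We may assume that $[\alpha,\beta]$ avoids $\varphi$ and the ends of the range. The general case follows by taking limits: the path is compact, and since $R$ is closed, limits of points of $c(\gamma)$ as $\gamma\to\alpha$ lie on $c(\alpha)$. The same holds for $\beta$.

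For $\gamma$ interior to the range, let $c^\circ(\gamma)$ be the part of $c(\gamma)$ from its start to the next point of $\partial R$.

*The entrance is $q$.* If $v=q$, any $\varphi$ works. Otherwise let $\varphi$ be the initial direction of the shortest path in $R$ from $q$ to $v$, found by (T4). The segments $c^\circ(\alpha)$ and $c^\circ(\beta)$ cut off a part $Z$ of $R$ that contains $c(\theta)$. The shortest path leaves $q$ outside $Z$, and by uniqueness it never meets these segments again. So $v\notin Z$, and the claim follows.

*The entrance is a door $e$.* The segment $c^\circ(\gamma)$ cuts $R$ into two closed parts. One, $R^-(\gamma)$, contains the chords of smaller direction, and the other contains those of larger direction. The part $R^-(\gamma)$ grows with $\gamma$. Hence there is a $\varphi$ in the range with
$$v\notin R^-(\gamma)\ \text{ for }\gamma<\varphi,\qquad v\in R^-(\gamma)\ \text{ for }\gamma>\varphi.$$
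If $\varphi<\alpha$, every path from $v$ to $c(\theta)$ meets $c^\circ(\alpha)$. If $\varphi>\beta$, every such path meets $c^\circ(\beta)$.

To compute $\varphi$, let $p$ be the start of $c(\gamma)$, and let $pu$ be the first edge of the shortest path in $R$ from $p$ to $v$. If $u$ is not on the line $qp$, this path never returns to $c^\circ(\gamma)$. The side of the line containing $u$ then tells us whether $v\in R^-(\gamma)$.

By (T4), $e$ is already divided into intervals on which $u$ is constant. In each interval, the line $qp$ contains $u$ for at most one $p$. So in $O(1)$ time we either find $\varphi$ within an interval or learn on which side of it $\varphi$ lies. Binary search over the intervals finds $\varphi$. ∎

Split the range of each entrance at the pivots of all marks of its room, and at the four axis directions. The chords at the splitting directions and at the ends of the range are *critical*. The chords in each remaining open interval form a *beam*.

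To handle rays through corners, add one more critical chord for each room $R$ and each endpoint $p\ne q$ of one of its doors. This is the maximal segment in $R$ that starts at $p$ and points away from $q$. It may be a single point.

There are $O(h)$ beams and critical chords. We use three more terms.

- A direction is *critical* if some critical chord has that direction.
- A chord is *lit* if its start is in $\mathrm{Vis}(q)$. The whole chord is then in $\mathrm{Vis}(q)$.
- A chord is *terminal* if its ray leaves $P$ at the end of the chord.

**Lemma 4.** *The lit chords cover $\mathrm{Vis}(q)$.*

*Proof.* The chords of an entrance $q$ are lit and contain $q$. For any other $x\in\mathrm{Vis}(q)$, choose a room $R$ containing a final part of $qx$ of positive length. Let $px$ be the longest final part in $R$. Then $p$ is $q$, or an endpoint of a door, or an interior point of a door that the ray crosses from outside $R$. In each case a lit chord starts at $p$ and contains $x$. ∎

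**Lemma 5.** *Either a beam has no terminal chord, or it is* blocked: *each of its chords is terminal and meets no door after its start.*

*Proof.* A ray can pass from a room into the rest of $P$ only at a door. So if no chord of the beam meets a door after its start, the beam is blocked.

Suppose instead that $c(\theta)$ meets a door $f$ at a point $y$ after its start. Take any directions $\alpha<\theta<\beta$ in the beam. By Lemma 3 applied to one-point paths, $c(\theta)$ contains no mark other than possibly $q$. Hence $y$ is interior to $f$. Also, $f$ is transversal to the ray, since otherwise $c(\theta)$ would contain the far endpoint of $f$. So the ray passes through $f$ into another room, and $c(\theta)$ is not terminal.

The point $y$ divides $f$ into two paths from marks to $c(\theta)$. By Lemma 3, each meets $c(\alpha)\cup c(\beta)$. They lie on opposite sides of the line $qy$, as do the rays $\alpha$ and $\beta$. Thus $f$ meets both $c(\alpha)$ and $c(\beta)$. It meets them after their starts, because $f$ is not the entrance and $q\notin f$. The previous paragraph therefore applies to every chord of the beam. ∎

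**How far a ray sees.** Order the beams that contain a given direction by the distance from $q$ to their starts. There are no ties, because rooms have disjoint interiors. Since doors do not cross, two beams have the same order in all directions they share.

Let $\ell(\theta)$ be the length of the visible part of ray $\theta$. It is $0$ if $\theta$ points out of $P$ at $q$. Otherwise, by Lemma 4, the visible part stops at the nearest end of a terminal chord on the ray. The chord of a blocked beam ends before any later beam starts. This gives two facts.

- **(F1)** If $\theta$ points into $P$, then $\ell(\theta)$ is the least distance from $q$ to the end of one of the following: a terminal critical chord of direction $\theta$, or the chord of the first blocked beam containing $\theta$.
- **(F2)** If a chord $c(\theta)$ of non-critical direction is lit, then so are the chords of the same entrance in the two critical directions adjacent to $\theta$.

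To see (F2), note that in a non-critical direction, a chord is lit exactly when the direction points into $P$ and no blocked beam precedes the chord. This condition does not change between consecutive critical directions, and $\mathrm{Vis}(q)$ is closed.

## 5. The query

Let $S$ consist of

- all lit critical chords, and
- for each beam, the first and the last of its lit chords that have a critical direction, if there are any.

Then $|S|=O(h)$. The query computes $S$, minimizes $d$ over each chord of $S$ by (B), and returns the best point found.

**Correctness.** All chords of $S$ lie in $\mathrm{Vis}(q)$. Given $x\in\mathrm{Vis}(q)$, we must find a point $y$ on a chord of $S$ with $d(y)\le d(x)$.

By Lemma 4, $x$ lies on a lit chord. If that chord is critical, take $y=x$. Otherwise it is a chord $c(\theta)$ of a beam, say with interval $(\alpha_0,\beta_0)$. Let $\alpha$ and $\beta$ be the smallest and largest critical directions in $[\alpha_0,\beta_0]$ in which the chord of this entrance is lit. By (F2), they exist and $\alpha\le\theta\le\beta$. Both $c(\alpha)$ and $c(\beta)$ belong to $S$.

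If $\theta\in\{\alpha,\beta\}$, take $y=x$. Otherwise, (A) gives a path from a mark to $x$ on which $d\le d(x)$. By Lemma 3, this path meets $c(\alpha)\cup c(\beta)$, and any meeting point serves as $y$.

**Computing $S$.** Locate $q$ in every room by (T4), and compute all entrances and pivots. Using (T5), compute each critical chord and one chord of each beam. A constant-time test at the end of a chord shows whether it is terminal. By Lemma 5, this identifies the blocked beams.

Sort the critical directions and sweep through them, starting at an axis direction, which no beam contains. Maintain two balanced search trees of beams that contain the current direction, ordered along the ray. One holds the blocked beams. The other holds the *waiting* beams, for which no chord has yet been output. At each critical direction $\theta$:

1. Delete the beams whose interval ends at $\theta$.
2. Compute $\ell(\theta)$ by (F1). This needs at most one call to (T5), for the first blocked beam.
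3. Output the critical chords of direction $\theta$ that start within distance $\ell(\theta)$ of $q$.
4. While the first waiting beam starts within distance $\ell(\theta)$ of $q$, output its chord $c(\theta)$ and remove it from the waiting tree.
5. Insert the beams whose interval begins at $\theta$ into the waiting tree, and the blocked ones also into the other tree. Compare them in a direction just after $\theta$.

This outputs all lit critical chords and, for each beam, its first lit chord of critical direction. The same sweep in the opposite sense outputs the last ones.

**Running time.** In each sweep, a beam enters and leaves each tree at most once. The query therefore sorts $O(h)$ directions, performs $O(h)$ tree operations, and makes $O(h)$ calls to Lemma 3, (T4), (T5) and (B). The total time is $O(h\log n)$. This proves the Theorem. ∎

## References

1. E. M. Arkin, A. Efrat, C. Knauer, J. S. B. Mitchell, V. Polishchuk, G. Rote, L. Schlipf, T. Talvitie. Shortest path to a segment and quickest visibility queries. *J. Comput. Geom.* 7 (2016), 77–100.
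2. S. de Berg, T. Miltzow, F. Staals. Towards space efficient two-point shortest path queries in a polygonal domain. arXiv:2303.00666.
3. T. M. Chan. Triangulating a polygon with holes in optimal (deterministic) time. arXiv:2603.21617.
4. B. Chazelle. Triangulating a simple polygon in linear time. *Discrete Comput. Geom.* 6 (1991).
5. Y.-J. Chiang, R. Tamassia. Optimal shortest path and minimum-link path queries between two convex polygons inside a simple polygonal obstacle. *Int. J. Comput. Geom. Appl.* 7 (1997).
6. L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica* 2 (1987).
7. J. Hershberger, S. Suri. A pedestrian approach to ray shooting: shoot a ray, take a walk. *J. Algorithms* 18 (1995).
8. J. Hershberger, S. Suri. An optimal algorithm for Euclidean shortest paths in the plane. *SIAM J. Comput.* 28 (1999).
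9. S. Kapoor, S. N. Maheshwari, J. S. B. Mitchell. An efficient algorithm for Euclidean shortest paths among polygonal obstacles in the plane. *Discrete Comput. Geom.* 18 (1997).
10. R. Khosravi, M. Ghodsi. The fastest way to view a query point in simple polygons. *European Workshop on Computational Geometry*, 2005.
11. D. Kirkpatrick. Optimal search in planar subdivisions. *SIAM J. Comput.* 12 (1983).
12. C. Knauer, G. Rote. Shortest inspection-path queries in simple polygons. Report B 05-05, Freie Universität Berlin, 2005.
13. J. S. B. Mitchell. A new algorithm for shortest paths among obstacles in the plane. *Ann. Math. Artif. Intell.* 3 (1991).
14. R. Pollack, M. Sharir, G. Rote. Computing the geodesic center of a simple polygon. *Discrete Comput. Geom.* 4 (1989).
15. H. Wang. Quickest visibility queries in polygonal domains. SoCG 2017; *Discrete Comput. Geom.* 62 (2019); arXiv:1703.03048.
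16. H. Wang. A new algorithm for Euclidean shortest paths in the plane. *J. ACM* 70 (2023).
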